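\documentclass[conference]{IEEEtran}
\usepackage{cite,bbm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof for Noisy Network Coding\\ with Partial DF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of Lee and Chung's bound for noisy network coding with partial decode-and-forward over single-source multicast discrete memoryless networks. The source draws all of its codewords from one bin of a random binning, and each relay chooses its compressed observation and its next input by an exponential race. Both steps sample exactly from the desired distribution and cannot fail, so the bound follows from a union bound over typical sequences. No covering lemma, Markov lemma, initialization phase, or Fourier--Motzkin elimination is needed. The proof also shows that the constraint on the input distribution in the original theorem can be dropped.
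\end{abstract}

\section{Introduction}

A relay may decode part of the message, or it may describe what it has received. Cover and El Gamal~\cite{CE} introduced these strategies, decode-and-forward (DF) and compress-and-forward (CF), and combined them for a single relay in their Theorem~7. For a general discrete memoryless network (DMN), CF led to noisy network coding (NNC)~\cite{ADT,YA,NNC}, and partial DF led to distributed decode-and-forward (DDF)~\cite{DDF}. The schemes in~\cite{KGG,HK} let each relay choose between DF and CF. Lee and Chung~\cite{LC} let every relay do both, and obtained the noisy network coding with partial DF (NNC-PDF) bound.

In this paper, we prove the NNC-PDF bound from first principles. The only earlier proof known to us is that of~\cite{LC}. It unfolds $B$ blocks of an $N$-node network into $(B+1)N$ nodes and applies the unified coding theorem of~\cite{Unified} with $4BN-3B-N+2$ codebooks. The resulting inequalities are reduced by a further lemma from~\cite{Unified}, and the auxiliary rates are removed by Fourier--Motzkin elimination. A separate multi-hop phase initializes the relays.

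Much of that work comes from covering. The source must find jointly typical codewords for all relays and all blocks, and the relays' compressed observations must be jointly typical with one another. Moreover, these searches bias the codewords that were not chosen. We replace both searches by sampling. At the source, we draw one codeword, compute its bin indices, and draw the other codewords conditioned on the same indices. Since these indices are part of the code, each relay knows its own and can run a Slepian--Wolf decoder~\cite{SW}. At each relay, a table of exponential labels selects the compressed observation together with the next input. The selected entry has an unusually small label, which the destination can check. As in~\cite{NNC,LC}, one long message is sent, and everything else is decoded nonuniquely at the destination.

Both sampling methods are known. Channel codes built from bins of a source code are the basis of the work of Yassaee, Aref, and Gohari~\cite{OSRB}, who rederived NNC for the three-node relay channel in this way, and of Muramatsu and Miyake~\cite{Mur,MM}. The method of~\cite{OSRB} requires the bin indices to be nearly uniform, which imposes a family of rate constraints. We use only the fact that a sample seldom falls in a very improbable bin. The exponential race, or Gumbel-max trick, was developed for coding theorems by Li and El Gamal~\cite{SFRL} and by Li and Anantharam~\cite{PML}. Liu and Li~\cite{LL} used it to prove a one-shot counterpart of the unified coding theorem for acyclic networks. Our contribution is the way the two methods are combined across blocks. No coding theorem from these works is invoked.

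We use the following notation. Let $[i:j]=\{i,\ldots,j\}$ and $\cN=[2:N]$. For $S\subseteq\cN$, let $S^c=\cN\setminus S$, $S[k]=\{j\in S:j<k\}$, and $X_S=(X_k:k\in S)$. We write $X^N$ for $(X_1,\ldots,X_N)$. Boldface letters are sequences of length $n$, and $p$ applied to sequences is the product pmf. Alphabets are finite and logarithms are binary.

\section{Model}

The network has $N$ nodes and is memoryless with transition pmf $p(y^N|x^N)$, where node $k$ sends $x_k\in\mathcal{X}_k$ and receives $y_k\in\mathcal{Y}_k$. In a code of length $\ell$ and rate $R$, node~1 maps a uniform message in $[1:\lceil 2^{\ell R}\rceil]$ to $\ell$ input symbols. Every input symbol of a node $k\in\cN$ is a function of that node's earlier outputs. Each node in a set $\mathcal{D}\subseteq\cN$ of destinations estimates the message from its $\ell$ outputs. The rate $R$ is achievable if there are codes for which the probability that some destination errs tends to zero as $\ell\to\infty$.

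\section{The NNC-PDF Bound}

Consider a joint pmf of the form
\begin{align}
&p(x_1,v_{\cN},u_{\cN})\Big(\prod_{k\in\cN}p(x_k|v_k)\Big)p(y^N|x^N)\nonumber\\
&\qquad\times\prod_{k\in\cN}p(\hat y_k|x_k,u_k,v_k,y_k), \label{eq:pmf}
\end{align}
and let $U_1=V_1=\emptyset$. For $d\in\mathcal{D}$ and $S\subseteq T\subseteq\cN\setminus\{d\}$, define
\begin{align}
R_d&(S,T)=I(X_1,V_S;U_{S^c},X_{T^c},\hat Y_{T^c},Y_d|V_{S^c})\nonumber\\
&+I(X_T,U_S;\hat Y_{T^c},Y_d|X_1,X_{T^c},V^N,U_{S^c})\nonumber\\
&-I(\hat Y_T;Y_T|\hat Y_{T^c},X^N,V^N,U^N,Y_d)\nonumber\\
&-\sum_{k\in S^c}\big(I(U_k;X^N,V^N,U_{S^c[k]}|V_k,X_k,Y_k)\nonumber\\
&\qquad\qquad+I(V_k;V_{S^c[k]})\big). \label{eq:rate}
\end{align}

\begin{theorem}\label{thm}
For every single-source multicast DMN and every pmf of the form~\eqref{eq:pmf}, a rate $R$ is achievable whenever
\[
R<R^*\triangleq\min_{d\in\mathcal{D}}\ \min_{S\subseteq T\subseteq\cN\setminus\{d\}}R_d(S,T).
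\]
\end{theorem}

\begin{remark}
Theorem~1 of~\cite{LC} is the same statement with the additional hypothesis that, for every nonempty $S'\subseteq\cN$,
\begin{align*}
&\sum_{k\in S'}I(U_k;Y_k|X_k,V_k)\\
&\quad>\sum_{k\in S'}\big(I(V_k;V_{S'[k]})+I(U_k;U_{S'[k]},V_{S'}|V_k)\big).
\end{align*}
It therefore follows from Theorem~\ref{thm}. We do not claim that dropping the hypothesis increases the bound after optimization over pmfs. For DDF, the corresponding constraint is shown to be inactive by a separate argument in~\cite{DDF}. In the proof below it never arises.
\end{remark}

\begin{remark}
Apart from time sharing, the choice $U^N=V^N=\emptyset$ gives the single-source NNC bound~\cite{NNC}. The choice $V_k=X_k$, $\hat Y_k=\emptyset$ for $k\in\cN$ gives the multicast DDF bound~\cite{DDF}.
\end{remark}

\section{Proof}

We first record the elementary facts that we need, and then construct and analyze the code.

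\subsection{Typicality and sampling}

\subsubsection{Typical sequences}
Fix $\delta>0$. A tuple of sequences, corresponding to some of the variables in~\eqref{eq:pmf}, is \emph{typical} if every subtuple $\bg$, corresponding to variables $G$, satisfies $|\frac1n\log p(\bg)+H(G)|\le\delta/2$. By the law of large numbers, an i.i.d.\ tuple is typical with probability tending to one. If $(\bg,\bg')$ is typical, then
\begin{equation}
2^{-n(H(G|G')+\delta)}\le p(\bg|\bg')\le 2^{-n(H(G|G')-\delta)}. \label{eq:typ}
\end{equation}
Hence, for each $\bg'$, at most $2^{n(H(G|G')+\delta)}$ tuples $\bg$ make $(\bg,\bg')$ typical. Here $G'$ may be empty.

\subsubsection{Sampling from a bin}
The first lemma is used at the source.

\begin{lemma}\label{lem:bin}
Let $p$ be a pmf on a finite set, and let $\phi$ map this set into a set of size $L$. Draw $C(1)\sim p$, and put $F=\phi(C(1))$ and $\pi=p(\phi^{-1}(F))$. Given $C(1)$, draw $C(2),C(3),\ldots$ independently from the pmf $p(c)\mathbbm{1}\{\phi(c)=F\}/\pi$. Then $C(1),C(2),\ldots$ are i.i.d.\ given $F$, and $P(\pi<\gamma/L)\le\gamma$ for every $\gamma>0$.
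\end{lemma}
\begin{IEEEproof}
Given $F$, the pmf of $C(1)$ is the one from which the others are drawn. The bins of probability less than $\gamma/L$ have total probability at most $\gamma$, since there are at most $L$ of them.
\end{IEEEproof}

\subsubsection{Sampling by a race}
The second lemma, which is standard (see~\cite{SFRL,PML}), is used at the relays. Let $E=(E(\xi))_\xi$ be a finite table of independent exponential labels of mean one, and let $q$ be a pmf on its entries. The \emph{winner} of the race $(E,q)$ is the entry $\xi^*$ that minimizes $E(\xi)/q(\xi)$ over the support of $q$, with ties broken in a fixed order. Let $\tau$ be the minimum value.

\begin{lemma}\label{lem:race}
The winner has pmf $q$, and $\tau$ is exponential with mean one. If $q(\xi)>0$, $\xi'\ne\xi$, and $\theta>0$, then
\[
P(E(\xi')\le\theta\mid\xi^*=\xi)\le\theta .
\]
\end{lemma}
\begin{IEEEproof}
The ratios $E(\xi)/q(\xi)$ are independent exponentials with rates $q(\xi)$. So the density of $(\xi^*,\tau)$ at $(\xi,s)$ is
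\[
q(\xi)e^{-sq(\xi)}\prod_{\xi'\ne\xi}e^{-sq(\xi')}=q(\xi)e^{-s}.
\]
Given $(\xi^*,\tau)=(\xi,s)$, the label $E(\xi')$ is conditioned only to exceed $sq(\xi')$. It is thus $sq(\xi')$ plus an exponential of mean one, and is at most $\theta$ with probability at most $1-e^{-\theta}\le\theta$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm}}

\subsubsection{The bound in terms of entropies}
Let $W_1=Z_1=X_1$. For $k\in\cN$, let $W_k=(U_k,V_k)$, $Z_k=(W_k,X_k,\hat Y_k)$, and
\begin{align*}
\alpha_k&=H(V_k)+H(U_k|V_k,X_k,Y_k),\\
\beta_k&=H(X_k|V_k)+H(\hat Y_k|W_k,X_k,Y_k).
\end{align*}
The source will choose $W^N$, and node $k$ will come to know $Z_k$. Per symbol, node $k$ must resolve $\alpha_k$ bits of uncertainty when it decodes, and has $\beta_k$ bits of freedom when it compresses. We claim that
\begin{align}
R_d(S,T)&=H(W^N)-H(Z^N|W_{S^c},Z_{T^c},Y_d)\nonumber\\
&\quad-\sum_{k\in S^c}\alpha_k+\sum_{k\in T}\beta_k. \label{eq:id}
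\end{align}

Write~\eqref{eq:rate} as $I_1+I_2-I_3-I_4$, where $I_4$ is the whole sum over $S^c$. Put $J=(W_{S^c},X_{T^c})$, $K=(W^N,X^N)$, and $O=(\hat Y_{T^c},Y_d)$. Since $T^c\subseteq S^c$, \eqref{eq:pmf} gives $I(X_1,V_S;X_{T^c}|W_{S^c})=0$. The chain rule then yields
\[
I_1+I_2=H(U_{S^c}|V_{S^c})-H(U_{S^c}|X_1,V^N)+I(K;O|J).
\]
Since each $\hat Y_k$ is generated from $(W_k,X_k,Y_k)$ alone,
\[
I_3=H(\hat Y_T|K,O)-\sum_{k\in T}H(\hat Y_k|W_k,X_k,Y_k).
\]
The Markov chain $U^N-(X_1,V^N)-(X^N,Y^N)$ and the chain rule give
\[
I_4=\sum_{k\in S^c}\alpha_k-H(V_{S^c})-H(U_{S^c}|X_1,V^N).
\]
Finally, $J$ is a part of $K$, so
\begin{align*}
I(K;O|J)&=H(K)-H(J)-H(K|J,O)\\
&=H(W^N)-H(W_{S^c})\\
&\quad+\sum_{k\in T}H(X_k|V_k)-H(K|J,O).
\end{align*}
Combining these four displays proves~\eqref{eq:id}, because $H(K|J,O)+H(\hat Y_T|K,O)=H(Z^N|J,O)$ and $(J,O)$ consists of the same variables as $(W_{S^c},Z_{T^c},Y_d)$.

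\subsubsection{Codebook generation}
Let $0\le R<R^*$ and $\kappa=\sum_{k\in\cN}\log(|\mathcal{V}_k||\mathcal{X}_k|)$. Fix $\delta>0$ and a positive integer $B$ with
\begin{equation}
R+7N\delta+(\kappa+\delta)/B<R^*. \label{eq:slack}
\end{equation}
We send one of $\lceil 2^{nBR}\rceil$ messages in $B$ blocks of length $n\ge1/\delta$. Set
\[
M_k=\lceil 2^{n(\alpha_k+3\delta)}\rceil\le 2^{n(\alpha_k+4\delta)},\qquad
\theta_k=2^{-n(\beta_k-3\delta)}.
\]
The subscript $(k,b)$ refers to node $k$ and block $b$, and $(*,b)$ collects all $N$ nodes in block $b$. Unless stated otherwise, $k$ ranges over $\cN$ and $b$ over $[1:B]$.

For each $(k,b)$, generate two tables, with all entries of all tables independent:
\begin{itemize}
\item a bin index $f_{k,b}(\bw_k,\bv_k^+)$, uniform on $[1:M_k]$, for every $(\bw_k,\bv_k^+)\in\mathcal{W}_k^n\times\mathcal{V}_k^n$;
\item an exponential label $E_{k,b}(\bz_k,\bx_k^+)$ of mean one, for every $(\bz_k,\bx_k^+)\in\mathcal{Z}_k^n\times\mathcal{X}_k^n$.
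\end{itemize}
In both tables, the second argument belongs to the next block.

A \emph{codeword} is a tuple $c=(\bw_{*,1},\ldots,\bw_{*,B+1})$. Let $p(c)=\prod_{b=1}^{B+1}p(\bw_{*,b})$ and
\[
\phi(c)=\Big((\bv_{k,1})_k,\ \big(f_{k,b}(\bw_{k,b},\bv_{k,b+1})\big)_{k,b}\Big).
\]
The map $\phi$ takes values in a set of size $L=\prod_k|\mathcal{V}_k|^nM_k^B$. Given the tables, generate $F$ and one codeword $C(m)$ for each message $m$ as in Lemma~\ref{lem:bin}. All codewords then have the same initial sequences $\bv_{k,1}$ and the same bin indices, which we call $F_{k,b}$. Lastly, draw $\bx_{k,1}\sim p(\cdot|\bv_{k,1})$ independently for each $k$. All of these objects are part of the code and are known to every node.

\subsubsection{Node operation}
To send $m$, the source transmits the component $\bw_{1,b}=\bx_{1,b}$ of $C(m)$ in block $b$. Block $B+1$ is never transmitted.

Node $k$ enters block $b$ holding $(\bv_{k,b},\bx_{k,b})$. It sends $\bx_{k,b}$, receives $\by_{k,b}$, and takes two steps.
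\begin{itemize}
\item \emph{Decoding:} It finds the unique pair $(\bu_{k,b},\bv_{k,b+1})$ such that $(\bw_{k,b},\bx_{k,b},\by_{k,b})$ is typical, $\bv_{k,b+1}$ is typical, and $f_{k,b}(\bw_{k,b},\bv_{k,b+1})=F_{k,b}$. If there is no unique such pair, it uses a fixed default.

\item \emph{Compression:} Let $q_{k,b}$ be the pmf of $(\bz_k,\bx_k^+)$ under which $(\bw_k,\bx_k)=(\bw_{k,b},\bx_{k,b})$ and $(\hat\by_k,\bx_k^+)$ has pmf
\[
p(\hat\by_k|\bw_{k,b},\bx_{k,b},\by_{k,b})\,p(\bx_k^+|\bv_{k,b+1}).
\]
The node takes $\xi_{k,b}=(\bz_{k,b},\bx_{k,b+1})$ to be the winner of the race $(E_{k,b},q_{k,b})$.
\end{itemize}

After block $B$, destination $d$ considers all tuples
\[
z'=(\bz'_{*,1},\ldots,\bz'_{*,B},\bw'_{*,B+1},\bx'_{\cN,B+1}),
\]
which we call \emph{paths}. Each path contains a codeword $c'=(\bw'_{*,1},\ldots,\bw'_{*,B+1})$. A path is
\begin{itemize}
\item \emph{admissible} if, for every $b$, the tuple $(\bz'_{*,b},\by_{d,b})$ is typical and $\bz'_{d,b}$ equals node $d$'s own $\bz_{d,b}$;
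\item \emph{light} if $E_{k,b}(\bz'_{k,b},\bx'_{k,b+1})\le\theta_k$ for all $(k,b)$.
\end{itemize}
Node $d$ \emph{accepts} $m$ if some admissible light path contains $C(m)$. It outputs the accepted message if there is exactly one, and a default otherwise.

\subsubsection{Distribution of the transmitted sequences}
We average the error probability over the code. Given the tables and $F$, the codewords are i.i.d.\ by Lemma~\ref{lem:bin}, so we may assume that message~1 is sent. We also use the usual genie argument: each node runs its decoding step, but then continues with the true pair $(\bu_{k,b},\bv_{k,b+1})$ from $C(1)$. The aided system agrees with the actual one until a decoding step fails. It thus suffices to show that in the aided system, with probability tending to one, all decoding steps succeed and every destination accepts message~1 only.

Let $\Omega$ consist of $C(1)$ and all sequences $\bx$, $\by$, $\hat\by$ produced in the aided system. A value $\omega$ of $\Omega$, with codeword $c$, determines every $q_{k,b}$ and $\xi_{k,b}$. Writing $f$ and $E$ for the collections of tables, we have
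\begin{align}
P(\Omega=\omega|f,E)&=p(c)\prod_kp(\bx_{k,1}|\bv_{k,1})\prod_bp(\by_{*,b}|\bx_{*,b})\nonumber\\
&\quad\times\prod_{k,b}\mathbbm{1}\{\xi_{k,b}\text{ wins }(E_{k,b},q_{k,b})\}. \label{eq:law}
\end{align}
This has two consequences.

\emph{(P1) The blocks of $\Omega$ are independent, and each is i.i.d.\ according to~\eqref{eq:pmf}, with block $B+1$ containing only $W^N$ and $X^N$.} Indeed, by Lemma~\ref{lem:race}, averaging~\eqref{eq:law} over the tables replaces each indicator by
\[
q_{k,b}(\xi_{k,b})=p(\hat\by_{k,b}|\bw_{k,b},\bx_{k,b},\by_{k,b})\,p(\bx_{k,b+1}|\bv_{k,b+1}).
\]
In particular, all $B+1$ blocks are typical with probability tending to one.

\emph{(P2) Given $\Omega=\omega$, the tables are still mutually independent. Each $f_{k,b}$ has its original distribution, and each $E_{k,b}$ is conditioned only on $\xi_{k,b}$ winning its race.} This follows from Bayes' rule, since for fixed $\omega$ the right side of~\eqref{eq:law} does not involve $f$ and has one factor for each $E_{k,b}$.

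\subsubsection{Error analysis}
First, consider the decoding step at $(k,b)$. If all blocks are typical, the true pair passes its three tests. At most $2^{n(\alpha_k+2\delta)}$ pairs pass the two typicality tests, and $\Omega$ determines which ones. By (P2), each wrong pair has the same bin index as the true pair with probability $1/M_k$. So some wrong pair passes with probability at most $2^{-n\delta}$.

Next, consider message~1. If all blocks are typical, the true path is admissible, and $q_{k,b}(\xi_{k,b})\le2^{-n(\beta_k-2\delta)}$ by~\eqref{eq:typ}. The label of the winner is $\tau_{k,b}\,q_{k,b}(\xi_{k,b})$, where $\tau_{k,b}$ is the minimum value in the race. It therefore exceeds $\theta_k$ only if $\tau_{k,b}>2^{n\delta}$. The pmf $q_{k,b}$ is formed before the table $E_{k,b}$ is first used, and so is independent of it. By Lemma~\ref{lem:race}, $P(\tau_{k,b}>2^{n\delta})=\exp(-2^{n\delta})$. Hence every destination accepts message~1 with probability tending to one.

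Lastly, fix $d\in\mathcal{D}$ and $m\ne1$. By Lemma~\ref{lem:bin}, the event $\mathcal{G}=\{\pi\ge2^{-n\delta}/L\}$, which does not depend on $d$ or $m$, has probability at least $1-2^{-n\delta}$. Given $(\Omega,f,E)$, the codeword $C(m)$ equals $c'$ with probability $p(c')\mathbbm{1}\{\phi(c')=F\}/\pi$. Admissibility depends only on $\Omega$, so a union bound over paths gives
\begin{align}
&P(\mathcal{G},\ d\text{ accepts }m\mid\omega)\nonumber\\
&\le2^{n\delta}L\!\!\sum_{z'\text{ admissible}}\!\!p(c')\,P(\phi(c')=F,\ z'\text{ light}\mid\omega). \label{eq:union}
\end{align}
For an admissible path, record where it differs from the true one:
\[
S_b=\{k:\bw'_{k,b}\ne\bw_{k,b}\},\qquad T_b=\{k:\bz'_{k,b}\ne\bz_{k,b}\}.
\]
Since $W_k$ is a part of $Z_k$ and $\bz'_{d,b}=\bz_{d,b}$, we have $S_b\subseteq T_b\subseteq\cN\setminus\{d\}$.

If $k\in S_b$, the two paths use different entries of $f_{k,b}$, and these agree with probability $1/M_k$. If $k\in T_b$, the path $z'$ uses an entry of $E_{k,b}$ other than the winner. By Lemma~\ref{lem:race}, its label is at most $\theta_k$ with probability at most $\theta_k$. Ignoring all other requirements and using (P2), we bound the probability on the right of~\eqref{eq:union} by
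\[
\prod_b\Big(\prod_{k\in S_b}M_k^{-1}\prod_{k\in T_b}\theta_k\Big).
\]
The $b$th factor depends only on block $b$ of the path, so the sum factors over blocks. Block $B+1$ contributes $\prod_k|\mathcal{X}_k|^n$, because $p(\bw'_{*,B+1})$ sums to one. Substituting the value of $L$, we see that~\eqref{eq:union} is at most $2^{n(\kappa+\delta)}\prod_b\sigma_b$, where
\[
\sigma_b=\sum_{\bz'_{*,b}}p(\bw'_{*,b})\prod_{k\in S_b^c}M_k\prod_{k\in T_b}\theta_k
\]
and the sum is over the $\bz'_{*,b}$ that meet the admissibility conditions of block $b$.

Consider the terms of $\sigma_b$ with $(S_b,T_b)=(S,T)$. They agree with the true path on $(\bw_{S^c,b},\bz_{T^c,b})$ and are typical with $\by_{d,b}$. By~\eqref{eq:typ}, there are at most
\[
2^{n(H(Z^N|W_{S^c},Z_{T^c},Y_d)+\delta)}
\]
of them, and each has $p(\bw'_{*,b})\le2^{-n(H(W^N)-\delta)}$. By~\eqref{eq:id} and the choice of $M_k$ and $\theta_k$, their sum is at most
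\[
2^{-n(R_d(S,T)-(2+4|S^c|+3|T|)\delta)}\le2^{-n(R^*-7N\delta)}.
\]
There are fewer than $3^N$ pairs $(S,T)$, so $\sigma_b\le3^N2^{-n(R^*-7N\delta)}$. Now average over $\omega$, and sum over $d$ and over the at most $2^{nBR}$ wrong messages. The probability that some destination accepts a wrong message is at most
\[
2^{-n\delta}+|\mathcal{D}|\,3^{NB}\,2^{n(\kappa+\delta)}\,2^{-nB(R^*-R-7N\delta)},
\]
which tends to zero by~\eqref{eq:slack}.

The average error probability thus vanishes as $n\to\infty$. For each $n$, some realization of the tables, codewords, and initial inputs does at least as well as the average, and it is a deterministic code of length $nB$. For lengths not divisible by $B$, start from a rate between $R$ and $R^*$ and leave fewer than $B$ channel uses idle. This proves Theorem~\ref{thm}.

\end{document}
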